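\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\def\SOFTSUSY{{\tt SOFTSUSY}}
\def\HSSOFTSUSY{{\tt HidSecSOFTSUSY}}
\def\DR{\overline{\rm DR}}
\def\Y{\mathcal Y}

\begin{document}

\begin{frontmatter}

\title{Three-loop thresholds from hidden sectors with an arbitrary spectrum\\ in the computation of the MSSM soft terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the three-loop contributions of heavy vector-like chiral superfields to gaugino masses, $A$-terms and scalar masses, at leading power in supersymmetry breaking. The formulas hold for general representations, $F$-term matrices and supertraces, and are exact in all mass ratios. They extend the next-to-leading order scalar masses of minimal gauge mediation to general messenger sectors. The mass ratios enter through a trilogarithmic function which cannot be recovered by integrating out one field at a time.
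\end{abstract}

\end{frontmatter}

\section{Summary}
\noindent{\em Nature of problem:}\/ Matching the MSSM with charged hidden fields onto the MSSM.\\
{\em Input:}\/ Representations, running masses, $F$-terms and soft masses of the hidden fields.\\
{\em Output:}\/ Three-loop soft terms in the $\DR'$ scheme, eqs. (\ref{eq_M})--(\ref{eq_m2}), including all gauge and MSSM Yukawa couplings.\\
{\em Method:}\/ A two-mass vacuum integral, the RG equation of the decoupling constants, and analytic continuation into superspace.\\
{\em Restrictions:}\/ Small splittings inside each supermultiplet, messenger parity, and no Yukawa interactions of the hidden fields. The results are analytic, and no software implementation is reported.

\section{Introduction}

Hidden sectors often contain charged superfields at several different scales. Examples are the pseudo-moduli of direct gauge mediation \cite{ZMO} and the messengers of extra-ordinary gauge mediation (EOGM) \cite{CFS}. The package \HSSOFTSUSY~\cite{KZ} adds such fields to \SOFTSUSY~\cite{Allanach} at leading order. Each field is removed at its own fixed mass, where a messenger shifts the gaugino masses at one loop and the scalar masses at two loops.

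The running between thresholds is known to much higher accuracy: the beta functions of the MSSM with extra matter are available at three loops \cite{JJK}. The thresholds lag behind. For general messenger sectors the scalar masses are known at two loops, which is the leading order \cite{DG,PT,CFS,Marques,DKSS}, and the running between separated thresholds was included in \cite{Wagner,CFS}. Two-loop gaugino masses were found in \cite{PS,AGLR}. The three-loop scalar masses were obtained by Arkani-Hamed, Giudice, Luty and Rattazzi \cite{AGLR} for minimal gauge mediation, by extending the method of \cite{GR}. In that case there is one scale, and the RG equation determines how the wave functions depend on it. With several scales it leaves a function of the mass ratios undetermined. Limitations of the wave function method were also discussed in \cite{DKSS}.

In this paper we compute the missing function. The analogous problem in QCD, the simultaneous decoupling of two quarks, was solved in \cite{GHHS}, and we use the same strategy. We obtain the following results, which to our knowledge are new:

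\begin{itemize}
\item The three-loop scalar masses for any messenger spectrum, including $F$-term matrices that do not commute with the mass matrix.

\item The three-loop effect of a non-zero supertrace, which is the first correction to the result of \cite{PT} for small splittings.

\item The three-loop $A$-terms and gaugino masses for the same class of hidden sectors.

\item The exact error made by removing the fields one at a time. It is of next-to-leading order in the scalar masses, and it diverges when two messengers that mix through an $F$-term become degenerate.
\end{itemize}

\section{The MSSM soft terms and contributions from hidden fields}
\label{sec_result}

\subsection{Notation}
The gauge group is a product of simple factors and at most one $U(1)$, labeled by $r,s$, and is unbroken at the threshold. Let $a_r=g_r^2/16\pi^2$ and $t=\ln\mu^2$. The Dynkin index, the Casimir and the adjoint Casimir are $T_r$, $C_r$ and $G_r$, and $b_r=\sum T_r-3G_r$. A hat marks a quantity of the low energy theory. All other parameters are running $\DR'$ \cite{DRp} parameters of the full theory at the matching scale $\mu$.

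The light superfields $Q$ include no gauge singlets, and their Yukawa couplings are $4\pi y^{Qkl}$. We define
\begin{equation}
c_Q=\sum_s a_sC_s(Q),\qquad \Y=\tfrac12\, y^{Qkl}y_{Qkl},\qquad S_r=y^{Qkl}C_r(k)\,y_{Qkl},\qquad B_{rs}=\sum_QT_r(Q)C_s(Q).
\end{equation}
Here $\Y$ and $S_r$ are matrices in the flavor of $Q$, and $C_r$ without an argument means $C_r(Q)$.

The hidden fields come in blocks. Each block consists of copies of one representation $R\oplus\bar R$, with
\begin{equation}
W=\tilde\Phi_i\,(m_i\delta_{ij}+\theta^2F_{ij})\,\Phi_j,\qquad
V_{\rm soft}=\phi_i^*\xi_{ij}\phi_j+\tilde\phi_i\tilde\xi_{ij}\tilde\phi_j^*,\qquad m_i>0 .
\end{equation}
For the pair $i$ we set $n_{ri}=2T_r(R)$ and $c_i=\sum_sa_sC_s(R)$. A field in a real representation is included by taking $\tilde\Phi=\Phi$ and $\tilde\xi=\xi^T$ and halving $W$, $V_{\rm soft}$ and $n_{ri}$. The spectrum enters through
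\begin{equation}
\label{eq_LD}
L_i=\ln\frac{m_i^2}{\mu^2},\qquad \delta_{ij}=L_i-L_j,\qquad \Lambda_i=\frac{F_{ii}}{m_i},\qquad
D_i=\xi_{ii}+\tilde\xi_{ii}+\sum_{j\ne i}\frac{|F_{ij}|^2+|F_{ji}|^2}{m_i^2-m_j^2}.
\end{equation}

We work to first order in $F$ in the gaugino masses and $A$-terms, and to order $F^2$ and $\xi$ in the scalar masses. Soft terms of the light fields above the threshold are assumed to be loop induced, with $M_r$ of at most one-loop size and $A_Q$, $m_Q^2$ of at most two-loop size. In this section $M_r=0$. The terms proportional to $M_r$ are given in section \ref{sec_alg}.

\subsection{Threshold corrections}
The result is built from two polynomials, $q(L)=L^2+2L+3$ and
\begin{align}
\label{eq_p}
p_{ri}(L)={}&2C_r(L+1)+u_{ri}(L),\nonumber\\
u_{ri}(L)={}&C_r(2a_r\hat b_r-\Y)(L^2+5)-S_r(L^2+4L+7)-4C_rc_Q(2L+1)\nonumber\\
&-8C_rc_i(L-2+3\zeta_3)+4C_ra_rG_r(L+3+6\zeta_3),
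\end{align}
and from one odd, real-analytic function,
\begin{equation}
\label{eq_w}
w(\delta)=\frac18\sinh\frac\delta2\int_\delta^\infty\frac{v^2\,dv}{\sinh(v/2)},\qquad w'(0)=\frac74\zeta_3 .
\end{equation}
Its form in terms of trilogarithms is given in \ref{app_int}. We also abbreviate
\begin{equation}
J_{ij}=L_i^2+1-2\delta_{ij}-\tfrac12\delta_{ij}^2+2w(\delta_{ij}).
\end{equation}

When all the hidden fields are integrated out together, the soft terms through three loops are
\begin{align}
\label{eq_M}
\hat M_r={}&\hat a_r\Big\{\big[1+2G_r\hat a_r+G_r(4G_r-\hat b_r)\hat a_r^2\big]\sum_in_{ri}\Lambda_i
-2\sum_sB_{rs}a_s^2\sum_in_{si}(2L_i+3)\Lambda_i\Big\},\\
\label{eq_A}
\hat A_Q-A_Q={}&-\sum_ra_r^2\sum_in_{ri}\Lambda_i\Big\{p_{ri}(L_i)+2a_rC_r\sum_jn_{rj}\big[J_{ij}+q(L_j)\big]\Big\},\\
\label{eq_m2}
\hat m_Q^2-m_Q^2={}&\sum_ra_r^2\sum_in_{ri}\Big[p'_{ri}(L_i)\,|\Lambda_i|^2+p_{ri}(L_i)\,D_i\Big]\nonumber\\
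&+2\sum_ra_r^3C_r\sum_{i,j}n_{ri}n_{rj}\Big[\tfrac12(L_i+L_j+1)|\Lambda_i+\Lambda_j|^2
+\big(w'(\delta_{ij})-\tfrac32\big)|\Lambda_i-\Lambda_j|^2+J_{ij}D_i\Big].
\end{align}
The sums run over all blocks and include $i=j$. The $A$-terms are normalized by $V\supset\sum_QA_QQ\,\partial_QW+{\rm h.c.}$

The lowest order terms of (\ref{eq_M}) and (\ref{eq_m2}), with $D_i=0$, are the thresholds used in \cite{KZ}. For $\xi=\tilde\xi=0$ the two-loop part of (\ref{eq_m2}) is eq. (4.4) of \cite{DKSS}. Although $D_i$ has poles at $m_i=m_j$, we show in section \ref{sec_cont} that they cancel in (\ref{eq_m2}).

As usual we assume a messenger parity \cite{DG}, that is, a symmetry of the hidden and gauge sectors under which the $U(1)$ auxiliary field is odd. It forbids a Fayet--Iliopoulos tadpole in graphs without a light matter loop. Graphs with both a light and a hidden loop start at three loops. If the external leg is on the hidden loop, the light loop only corrects a vector propagator and the parity still applies. If it is on the light loop, the graph is proportional to the trace of the hypercharge times $C_r$, which vanishes by anomaly cancellation. Hence no such term has to be added to (\ref{eq_m2}).

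\section{Calculation}
\label{sec_calc}

We first find $\hat a_r$ and $z_Q=\ln(\hat Z_Q/Z_Q)$ in the supersymmetric limit, as functions of all the $L_i$. The derivation is at the usual level of rigor of perturbation theory, and takes three results from the literature:
\begin{itemize}
\item The $\DR$ anomalous dimension $\gamma=-d\ln Z/dt$ through three loops \cite{JJNg}. The terms we need are listed in \ref{app_rg}.

\item The relation between the holomorphic coupling $\tau_r$ and the $\DR$ coupling \cite{SV,AGLR},
\begin{equation}
\label{eq_hol}
\tau_r+\tau_r^\dagger=\frac1{a_r}+2G_r\ln a_r+2\sum T_r\ln Z+f_r,\qquad
f_r=\sum T_r\gamma^{(1)}-G_rb_ra_r+\dots
\end{equation}
The sums are over all chiral multiplets, and $f_r$ is a mass independent power series in the couplings. Its first term is the redefinition between the NSVZ and $\DR$ schemes, eq. (2.24) of \cite{JJNb}.

\item Analytic continuation into superspace \cite{GR,AGLR}. At leading power in supersymmetry breaking, the supersymmetric matching relations hold also for $\theta$-dependent masses and couplings, and the $\DR'$ soft terms are
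\begin{equation}
\label{eq_comp}
M_r=\ln a_r\big|_{\theta^2},\qquad A_Q=\ln Z_Q\big|_{\theta^2},\qquad m_Q^2=-\ln Z_Q\big|_{\theta^2\bar\theta^2}.
\end{equation}
\end{itemize}
Below we use the sums $N_r=\sum_in_{ri}=b_r-\hat b_r$, $\ell_r=\sum_in_{ri}L_i$ and $q_r=\sum_in_{ri}q(L_i)$.

\subsection{Two loops}
Work in $d=4-2\epsilon$ with the Euclidean measure $\int_p=e^{\gamma_E\epsilon}\mu^{2\epsilon}\int d^dp/\pi^{d/2}$. A loop of the pair $i$ adds $n_{ri}\Pi_i(p)$ to $1/a_r$ in the transverse vector propagator, where
\begin{equation}
\Pi_i(p)=\int_k\frac1{(k^2+m_i^2)((k+p)^2+m_i^2)},\qquad
\bar\Pi_i\equiv\Pi_i(0)-\frac1\epsilon=-L_i+\frac\epsilon2(L_i^2+\zeta_2)+O(\epsilon^2).
\end{equation}
The one-loop matching in $d$ dimensions is therefore $1/\hat a_r=1/a_r+\sum_in_{ri}\bar\Pi_i$.

The bare decoupling constant of $Q$ is given by its self-energy at zero external momentum, in which graphs without a hidden loop are scaleless \cite{CKS}. Consider the graphs with a single vector line, dressed to an effective coupling $a_r(p)$, as in \cite{IS}. The $D$-algebra is four-dimensional, so their integrand is an $\epsilon$-independent multiple of $a_r(p)/p^4$. The multiple is fixed by $\gamma^{(1)}\supset-2a_rC_r$, and the graphs sum to $-2C_r\int_pa_r(p)/p^4$. To obtain $z_Q$ we add the difference between the counterterms of the two theories, whose one-loop gauge part is $-2C_r(\hat a_r-a_r)/\epsilon$.

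At two loops this gives, up to mass independent poles,
\begin{equation}
z_Q^{(2)}=2\sum_{r,i}a_r^2C_rn_{ri}\Big[\int_p\frac{\Pi_i(p)}{p^4}+\frac{\bar\Pi_i}{\epsilon}\Big].
\end{equation}
The vacuum integral is standard:
\begin{equation}
\int_p\frac{\Pi_i(p)}{p^4}=-\frac{e^{2\epsilon(\gamma_E-L_i)}\,\Gamma(1+\epsilon)^2}{2\epsilon^2(1-\epsilon)(1+2\epsilon)}
=-\frac12\Big[\frac1{\epsilon^2}-\frac{1+2L_i}{\epsilon}+2L_i^2+2L_i+3+\zeta_2\Big]+O(\epsilon).
\end{equation}
The terms $L_i/\epsilon$ cancel, as they must, and we are left with
\begin{equation}
\label{eq_z2}
z_Q^{(2)}=-\sum_ra_r^2C_r\,q_r .
\end{equation}

\subsection{The gauge couplings}
The difference $\hat\tau_r-\tau_r$ is holomorphic, and in perturbation theory it cannot depend on the vacuum angles. It is therefore independent of the gauge couplings and can be evaluated with free hidden fields, where it is the one-loop threshold. Subtracting eq. (\ref{eq_hol}) in the two theories, the hidden wave functions combine with the holomorphic masses into running masses:
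\begin{equation}
\frac1{\hat a_r}=\frac1{a_r}-\ell_r-2G_r\ln\frac{\hat a_r}{a_r}-2\sum_QT_r(Q)z_Q+f_r-\hat f_r .
\end{equation}
Using $\hat a_s=a_s+a_s^2\ell_s+\dots$ inside $\hat f_r$ we find
\[
f_r-\hat f_r=-2\sum_in_{ri}c_i-G_rN_ra_r+2\sum_sB_{rs}a_s^2\ell_s+G_r\hat b_ra_r^2\ell_r+{\rm const}.
\]
Here and below ``const'' is a mass independent three-loop term. Iterating with (\ref{eq_z2}) gives
\begin{align}
\label{eq_a}
\frac1{\hat a_r}={}&\frac1{a_r}-\ell_r-\Big[G_ra_r(2\ell_r+N_r)+2\sum_in_{ri}c_i\Big]\nonumber\\
&-G_ra_r^2\big[\ell_r^2+(4G_r-\hat b_r)\ell_r\big]+2\sum_sB_{rs}a_s^2(q_s+\ell_s)+{\rm const}.
\end{align}

\subsection{Three loops: terms with two masses}
Hidden lines form closed loops of definite mass, each with at least two vector legs. If a three-loop self-energy of $Q$ contains two such loops, shrinking them to points leaves a one-loop graph. Both loops are then two-point insertions on the same vector line. This chain is the only three-loop graph that depends on two masses.

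Among the counterterms, the only one that depends on two masses comes from the term $a_r^3(\sum_in_{ri}\bar\Pi_i)^2$ in $\hat a_r$, multiplied by $-2C_r/\epsilon$. Hence, for $i\neq j$,
\begin{equation}
\label{eq_mixed}
\frac{\partial^2z_Q^{(3)}}{\partial L_i\partial L_j}=-4\sum_ra_r^3C_rn_{ri}n_{rj}K_{ij},\qquad
K_{ij}=\lim_{\epsilon\to0}\Big[\int_p\frac{P_i(p)P_j(p)}{p^4}+\frac{P_i(0)P_j(0)}\epsilon\Big],
\end{equation}
where $P_i=-\partial\Pi_i/\partial L_i$. The integral converges in the UV. Its IR pole is isolated with $\int_p\Theta(\mu^2-p^2)/p^4=-1/\epsilon-1+O(\epsilon)$, which leaves
\begin{equation}
\label{eq_K}
K_{ij}=\int_0^\infty\frac{dp^2}{p^2}\big[P_iP_j-\Theta(\mu^2-p^2)\big]-1,\qquad
P_i=\int_0^1\frac{m_i^2\,dv}{m_i^2+v(1-v)p^2}.
\end{equation}
This is evaluated in \ref{app_int}:
\begin{equation}
\label{eq_Kres}
K_{ij}=\sigma_{ij}+2-w'(\delta_{ij}),\qquad \sigma_{ij}=\tfrac12(L_i+L_j).
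\end{equation}

\subsection{Three loops: the remaining terms}
Sorting graphs and counterterms by the number of hidden loops, we can write
\begin{equation}
\label{eq_z3}
z_Q^{(3)}=\sum_i\varphi_i(L_i)-2\sum_ra_r^3C_r\sum_{i,j}n_{ri}n_{rj}H(\sigma_{ij},\delta_{ij}),
\end{equation}
where $H$ is a universal function, even in $\delta$. We now impose the RG equation $dz_Q/dt=\gamma-\hat\gamma$.

On the left-hand side we use $da_r/dt=b_ra_r^2$ and $dL_i/dt=-1-4c_i$, which includes the running of the hidden masses. On the right-hand side $\hat\gamma$ is evaluated at the couplings (\ref{eq_a}) and $\hat y^{Qkl}=y^{Qkl}e^{-(z_Q+z_k+z_l)/2}$. The ordering of flavor matrices plays no role at this order, because $z_Q^{(2)}$ is flavor blind. The three-loop terms give
\begin{align}
\label{eq_RG}
\sum_i\frac{\partial z_Q^{(3)}}{\partial L_i}=\sum_ra_r^2\Big\{&-2a_rb_rC_rq_r+8C_r\sum_in_{ri}c_i(L_i+1)\nonumber\\
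&-2C_r\Big[a_r\ell_r^2+G_ra_r(2\ell_r+N_r)+2\sum_in_{ri}c_i\Big]+(C_r\Y+S_r)\,q_r\nonumber\\
&+\ell_r\big[2S_r-2C_r\Y+8C_rc_Q+4C_ra_r\hat b_r\big]\Big\}-\Delta\gamma^{(3)} .
\end{align}
The first line is the running of the parameters in $z_Q^{(2)}$. The second is the shift of $a_r$ and $y$ in $\hat\gamma^{(1)}$. The third contains the shift of $a_r$ in $\hat\gamma^{(2)}$, eq. (\ref{eq_dg2}), and the hidden field contribution to $\gamma^{(3)}$, eq. (\ref{eq_g3}).

Substituting (\ref{eq_g3}) and $b_r=\hat b_r+N_r$, the right-hand side of (\ref{eq_RG}) becomes
\begin{equation}
-\sum_ra_r^2\Big\{\sum_in_{ri}u_{ri}(L_i)+2a_rC_r\sum_{i,j}n_{ri}n_{rj}\,(2\sigma_{ij}^2+2\sigma_{ij}+4)\Big\},
\end{equation}
with $u_{ri}$ as in (\ref{eq_p}). Each hidden pair can be replicated any number of times, so the terms linear and quadratic in the multiplicities must match separately. Thus
\begin{equation}
\label{eq_phi}
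\varphi_i'=-\sum_ra_r^2n_{ri}u_{ri},\qquad \partial_\sigma H=2\sigma^2+2\sigma+4 .
\end{equation}
Eq. (\ref{eq_mixed}) says that $(\frac14\partial_\sigma^2-\partial_\delta^2)H=\sigma+2-w'(\delta)$, so $\partial_\delta^2H=w'(\delta)-\frac32$. Since $H$ is even in $\delta$,
\begin{equation}
\label{eq_H}
H=\tfrac23\sigma^3+\sigma^2+4\sigma-\tfrac34\delta^2+\int_0^\delta w(v)\,dv+{\rm const}.
\end{equation}
The mass dependence of $z_Q$ is now completely determined. Note that $2\,\partial H(\sigma_{ij},\delta_{ij})/\partial L_i=J_{ij}+q(L_j)$.

\subsection{Continuation into superspace}
\label{sec_cont}
In each block let $\mathcal M=m+\theta^2F$, $Z=1-\theta^2\bar\theta^2\xi$ and $\tilde Z=1-\theta^2\bar\theta^2\tilde\xi$. The squared masses are the eigenvalues of $Z^{-1}\mathcal M^\dagger\tilde Z^{-1}\mathcal M$. For distinct $m_i$, second order perturbation theory is exact and gives the eigenvalues
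\begin{equation}
m_i^2+(\theta^2m_iF_{ii}+{\rm h.c.})+\theta^2\bar\theta^2\Big[m_i^2(\xi_{ii}+\tilde\xi_{ii})+\sum_j|F_{ji}|^2
+\sum_{j\ne i}\frac{m_i^2|F_{ij}|^2+m_j^2|F_{ji}|^2}{m_i^2-m_j^2}\Big].
\end{equation}
Taking the logarithm,
\begin{equation}
\label{eq_Lsuper}
L_i\to L_i+\theta^2\Lambda_i+\bar\theta^2\Lambda_i^*+\theta^2\bar\theta^2D_i .
\end{equation}
The function $z_Q$ is analytic and symmetric in the eigenvalues of each block, so it is analytic in the matrix itself. Its $\theta$ components are therefore regular at $m_i=m_j$, and degenerate spectra are obtained as limits.

The gauge coupling of the full theory also has a $\theta^2\bar\theta^2$ component. The left-hand side of (\ref{eq_hol}) has none, and $\sum_iD_i={\rm tr}(\xi+\tilde\xi)$ in each block. To the order needed,
\begin{equation}
\label{eq_asuper}
a_r\big|_{\theta^2\bar\theta^2}=-a_r^2\sum_in_{ri}D_i .
\end{equation}

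We can now apply (\ref{eq_comp}). The $\theta^2$ component of (\ref{eq_a}) gives (\ref{eq_M}), once $a_r+a_r^2\ell_r$ is written as $\hat a_r$. The $\theta^2$ component of $z_Q$ is $\sum_i\Lambda_i\,\partial z_Q/\partial L_i$, which is (\ref{eq_A}). Finally,
\begin{equation}
\hat m_Q^2-m_Q^2=-\sum_{i,j}\Lambda_i\Lambda_j^*\frac{\partial^2z_Q}{\partial L_i\partial L_j}-\sum_iD_i\frac{\partial z_Q}{\partial L_i}
-2\sum_ra_r^3C_rq_r\sum_in_{ri}D_i .
\end{equation}
The last term comes from inserting (\ref{eq_asuper}) in (\ref{eq_z2}), and it cancels the $q(L_j)$ in the derivative of $H$. With (\ref{eq_z2}), (\ref{eq_phi}) and (\ref{eq_H}) this is (\ref{eq_m2}). The undetermined constants depend on $\theta$ only through the couplings, so they first contribute at four loops. This completes the derivation.

Observe that $f_r$ and $\Delta\gamma^{(3)}$ enter (\ref{eq_RG}) only through terms independent of the $L_i$. These drop out of (\ref{eq_m2}) when $\sum_iD_i=0$ in each block. For pure $F$-term breaking, the scalar masses thus rely only on two-loop RG functions and on the integral (\ref{eq_K}).

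\section{Matching algorithm}
\label{sec_alg}

By (\ref{eq_Lsuper}) and (\ref{eq_asuper}), any hidden sector gives the same light soft terms as a diagonal one with $F_{ii}=m_i\Lambda_i$ and $\xi_{ii}=\tilde\xi_{ii}=D_i/2$. It is convenient to describe the RG flow in this diagonal form.

\subsection{Removing fields in groups}
Large logarithms are resummed by splitting the spectrum into well separated groups:
\begin{itemize}
\item Each group is integrated out in a single step, at a scale near its masses, using (\ref{eq_M})--(\ref{eq_m2}). The dimensionless couplings are matched with (\ref{eq_z2}) and (\ref{eq_a}).
\item Lighter hidden fields are counted among the $Q$ at that step, and their parameters run between the steps.
\item The gaugino masses $M_r$ left by heavier groups, and the $D_j$ of lighter hidden fields, are included in the superfield $a_r$.
\end{itemize}
The last item adds the following terms, read off from (\ref{eq_z2}) and (\ref{eq_a}):
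\begin{align}
\Delta\hat M_r&=\hat a_r\Big[\frac{M_r}{a_r}+G_ra_r(2\ell_r+N_r)M_r+2\sum_{i,s}n_{ri}a_sC_s(i)M_s\Big],\nonumber\\
\Delta\hat A_Q&=-2\sum_ra_r^2C_rq_rM_r,\\
\Delta\hat m_Q^2&=8\sum_{r,i}a_r^2C_rn_{ri}(L_i+1)\,{\rm Re}(\Lambda_iM_r^*)-2\sum_ra_r^3C_rq_r\sum_{j\ \rm lighter}n_{rj}D_j .\nonumber
\end{align}
Here the index $i$, also in $N_r$, $\ell_r$ and $q_r$, runs over the group being removed.

\subsection{Removing fields one at a time}
Suppose now that every pair is removed in its own step, as in \cite{KZ}, but with three-loop matching at each step. For $m_i>m_j$ the terms of $z_Q$ proportional to $n_{ri}n_{rj}$ have two sources. The pair $j$ contributes to $\hat b_r$ in $u_{ri}$, and the pair $i$ shifts the coupling in the two-loop threshold of $j$. The net effect is the replacement
\begin{equation}
\label{eq_step}
J_{ij}+q(L_j)\to L_i^2+5+q(L_j),\qquad J_{ji}+q(L_i)\to2L_i(L_j+1).
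\end{equation}
On the other hand, for $\delta\ge0$ we can write
\begin{equation}
w(\delta)=\tfrac14\delta^2+\delta+2-\rho(\delta),\qquad k(\delta)=-\rho'(\delta),
\end{equation}
where $\rho(0)=2$ and, by (\ref{eq_w}), $\rho(\infty)=0$. Both replacements in (\ref{eq_step}) amount exactly to dropping $\rho$. This is a check on the calculation, since the constant $2$ in $w$ comes from the two-mass integral while the constants in (\ref{eq_step}) come from (\ref{eq_z2}) and $\gamma^{(3)}$.

The error of the stepwise method is therefore
\begin{equation}
\label{eq_err}
\hat m^2_{Q,\rm exact}-\hat m^2_{Q,\rm step}=4\sum_ra_r^3C_r\sum_{m_i>m_j}n_{ri}n_{rj}
\Big[k(\delta_{ij})\,|\Lambda_i-\Lambda_j|^2-\rho(\delta_{ij})\,(D_i-D_j)\Big].
\end{equation}
In \ref{app_int} we show that $k$ is strictly decreasing, with
\begin{equation}
\label{eq_kbound}
0<k(\delta)\le k(0)=\tfrac74\zeta_3-1\approx1.10,\qquad k(\delta)\sim\tfrac16\delta^2e^{-\delta}\quad(\delta\to\infty).
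\end{equation}
For diagonal $F$ and $\xi=\tilde\xi=0$, the stepwise method can thus only underestimate the scalar masses. If two messengers of similar mass mix through $F_{ij}$, then $D_i-D_j\simeq2(|F_{ij}|^2+|F_{ji}|^2)/(m_i^2-m_j^2)$. Since $\rho(0)\neq0$ and the exact result is regular, the stepwise result has a spurious pole at $m_i=m_j$. Such fields must be placed in the same group.

\section{Usage examples}
In the first two examples we keep only $a=a_3$ and consider a squark with negligible Yukawa couplings, so that $C_3=4/3$, $G_3=3$ and $\hat b_3=-3$.

\subsection{Charged pseudo-moduli}
A color octet with mass $m$ and soft mass squared $\xi$ has $n_3=3$, $c_i=3a$ and $D=2\xi$. At $\mu=m$, eq. (\ref{eq_m2}) gives
\begin{equation}
\hat m_Q^2-m_Q^2=16\,a^2\xi\,\Big(1+\frac{82}3\,a\Big).
\end{equation}
For $\alpha_3=0.07$ the three-loop term is $15\%$ of the two-loop threshold.

The supertrace terms can be tested against known soft beta functions. Take $N$ degenerate triplet pairs with $F=0$ and a common $D$. Then $\hat m_Q^2$ does not run at this order, and differentiating (\ref{eq_m2}) with respect to $\mu$ gives
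\begin{equation}
\frac{dm_Q^2}{d\ln\mu}=ND\,\Big[\frac{16}3a^2+\Big(\frac{320}9-\frac{32}3N\Big)a^3\Big].
\end{equation}
The bracket agrees with the coefficient of a triplet mass squared in eq. (2.28) of \cite{JJK}, with $n_5=2N$.

\subsection{EOGM}
Take $N$ triplet pairs with a common mass $m$, a general matrix $F$ and $\xi=\tilde\xi=0$. Let $\Lambda_G={\rm tr}F/m$ and $\Lambda_S^2={\rm tr}F^\dagger F/m^2$. By $U(N)$ invariance, (\ref{eq_m2}) is a linear combination of $\Lambda_S^2$ and $|\Lambda_G|^2$, so it suffices to evaluate it for diagonal $F$. At $\mu=m$,
\begin{equation}
\hat m_Q^2=\frac83a^2\Big\{\Big[1+2a\Big(N-\frac73\Big)\Big]\Lambda_S^2
+a\Big(\frac72\zeta_3-4\Big)\big(N\Lambda_S^2-|\Lambda_G|^2\big)\Big\}.
\end{equation}
The second term is non-negative. It vanishes only for $F\propto{\bf 1}$, which is the minimal model studied in \cite{AGLR}. The two-mass integral is therefore needed even for a degenerate spectrum.

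\subsection{Hidden gauge interactions}
Let a block of messengers with $\xi=\tilde\xi=0$ be charged also under a weakly coupled non-abelian hidden factor $h$, under which the MSSM fields are neutral. The coupling $a_h$ appears in (\ref{eq_m2}) only through $c_i$, and multiplies the leading contribution of the block by $1-4a_hC_h(R)$ for any mass and $F$-term matrices. It does not appear in the MSSM gaugino masses (\ref{eq_M}), because $B_{rh}=0$. This agrees with the gaugino screening of \cite{AGLR}.

\appendix

\section{Anomalous dimensions}
\label{app_rg}
In our notation the one- and two-loop anomalous dimensions, quoted in \cite{JJNg}, are
\begin{equation}
\gamma_Q^{(1)}=\Y-2c_Q,\qquad
\gamma_Q^{(2)}=-y^{Qkl}\gamma_k^{(1)}y_{Qkl}-2c_Q\gamma_Q^{(1)}+2\sum_ra_r^2C_rb_r ,
\end{equation}
so that
\begin{equation}
\label{eq_dg2}
\partial\hat\gamma_Q^{(2)}/\partial a_r=2S_r-2C_r\Y+8C_rc_Q+4C_ra_r\hat b_r .
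\end{equation}
The terms of $\gamma^{(3)}$, eqs. (4.1) and (5.1) of \cite{JJNg}, that are sensitive to matter without Yukawa couplings are
\begin{align}
\gamma_Q^{(3)}\supset\sum_ra_r^2\Big\{&-b_r\big(2C_r\gamma_Q^{(1)}+4S_r+8C_rc_Q\big)+2a_rb_r^2C_r+(10+24\zeta_3)\,a_rb_rG_rC_r\nonumber\\
&-C_r\sum_kT_r(k)\big(10\gamma_k^{(1)}+24\zeta_3c_k\big)\Big\}.
\end{align}
Ref. \cite{JJNg} treats a simple group. For a product group, $r$ labels the two vector lines that attach the hidden loop to the rest of the graph. The Casimir of an additional vector line that starts and ends on the same matter line is summed over the factors. Subtracting the same expression without the hidden fields gives
\begin{align}
\label{eq_g3}
\Delta\gamma^{(3)}=\sum_ra_r^2\Big\{&N_r\big[-2C_r\Y-4S_r-4C_rc_Q+2a_rC_r(2\hat b_r+N_r)+(10+24\zeta_3)\,a_rG_rC_r\big]\nonumber\\
&+(20-24\zeta_3)\,C_r\sum_in_{ri}c_i\Big\}.
\end{align}
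The product group forms can be compared with the explicit results of \cite{JJK}. For example, in the notation of that paper, (\ref{eq_g3}) reproduces the terms $-6n_5g_2^4\tilde T$, $-8n_5g_3^4\tilde T$ and $(20-24\zeta_3)n_{10}g_2^2g_3^4$ in $\gamma_t^{(3)}$, and $-2n_5g_2^2g_3^4$ in $\gamma_Q^{(3)}$. Likewise (\ref{eq_hol}) reproduces the term $-\frac45n_5^2g_1^3g_3^4$ in $\beta_{g_1}^{(3)}$.

\section{The two-mass integral}
\label{app_int}
Let $m_i\ge m_j$, $\delta=\delta_{ij}$ and $x=m_j/m_i=e^{-\delta/2}$. Since
\[
\int_0^\infty\frac{dp^2}{p^2}\big[P_j-\Theta(\mu^2-p^2)\big]=L_j-\int_0^1dv\,\ln v(1-v)=L_j+2,
\]
eq. (\ref{eq_K}) can be written as
\begin{equation}
\label{eq_k}
K_{ij}=L_j+1-k(\delta),\qquad k(\delta)=\int_0^\infty\frac{dp^2}{p^2}\,P_j\,(1-P_i).
\end{equation}
We have $0<P_i<1$, and $P_i$ increases with $m_i$. Hence $k$ is positive and strictly decreasing.

With $u=p^2/m^2$ and $0<{\rm Re}\,s<1$, the Mellin transforms are
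\begin{equation}
\int_0^\infty du\,u^{s-1}P=\frac\pi{\sin\pi s}\frac{\Gamma(1-s)^2}{\Gamma(2-2s)},\qquad
\int_0^\infty du\,u^{-s-1}(1-P)=\frac\pi{\sin\pi s}\frac{\Gamma(1+s)^2}{\Gamma(2+2s)}.
\end{equation}
Parseval's formula and the reflection formula then give
\begin{equation}
k=\int_{{\rm Re}\,s=1/2}\frac{ds}{2\pi i}\,\frac{\pi^3\cos\pi s}{\sin^3\pi s}\,\frac{s\,x^{2s}}{1-4s^2},
\end{equation}
where the integrand is regular at $s=1/2$. Near an integer $n$ the first factor is $(s-n)^{-3}+O(s-n)$. Closing the contour to the right,
\begin{equation}
\label{eq_series}
k=\frac12\sum_{n\ge1}\frac{d^2}{dn^2}\frac{n\,x^{2n}}{4n^2-1}
=\sum_\pm\sum_{n\ge1}x^{2n}\Big[\frac{\ln^2x}{2(2n\pm1)}-\frac{\ln x}{(2n\pm1)^2}+\frac1{(2n\pm1)^3}\Big].
\end{equation}

Let $\chi_\nu(x)=\frac12[{\rm Li}_\nu(x)-{\rm Li}_\nu(-x)]$ and define
\begin{equation}
\omega=\chi_3(x)-\ln x\,\chi_2(x)+\tfrac12\ln^2x\,\chi_1(x)=\frac1{32}\int_\delta^\infty\frac{v^2\,dv}{\sinh(v/2)} .
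\end{equation}
The second equality follows by expanding $1/\sinh(v/2)$ in powers of $e^{-v/2}$. Comparison with (\ref{eq_w}) gives the closed forms
\begin{equation}
w(\delta)=2\Big(\frac1x-x\Big)\,\omega,\qquad w'(\delta)=\Big(\frac1x+x\Big)\,\omega-\frac{\delta^2}8\qquad(\delta\ge0).
\end{equation}
The two series in (\ref{eq_series}) sum to
\begin{equation}
k=\Big(\frac1x+x\Big)\,\omega-\frac{\delta^2}8-\frac\delta2-1=w'(\delta)-\frac\delta2-1 .
\end{equation}
Thus $k$ is the function used in section \ref{sec_alg}, and (\ref{eq_k}) becomes (\ref{eq_Kres}). The value of $k(0)$ in (\ref{eq_kbound}) follows from $\chi_3(1)=\frac78\zeta_3$, and the behavior at large $\delta$ from the $n=1$ term of (\ref{eq_series}).

\end{document}
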